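\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,natbib}
\usepackage[margin=1in]{geometry}
\newtheorem{assumption}{Assumption}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bY}{\boldsymbol{Y}}

\begin{document}

\title{\bf Re-estimating Sample Size Without Unblinding: Worst-Case Type I Error of the Two-Sample $t$-Test}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Clinical trials often revise their sample size after a blinded look at the pooled outcomes, and then apply the ordinary $t$-test as if the size had been fixed. This practice is known to be inexact. Its justification rests on numerical studies of particular rules and on asymptotic validity without a rate. We determine the worst-case type I error, with its sharp leading constant, as the size $n$ of the internal pilot grows. Let $\kappa=z_\alpha\phi(z_\alpha)$, where $\alpha$ is the one-sided level. Over all rules based on the pooled outcomes, with no limit on the second-stage size, the largest inflation is $\kappa\phi(1)/(4n)+O(n^{-3/2})$. Over all rules based on the blinded variance, it is $\kappa/(8\sqrt{\pi}\,n^{3/2})+O(n^{-2})$. For the standard plug-in rule it is $\{1+o(1)\}\kappa/n^2$. In large samples that rule is liberal when the pilot is more than half, but less than all, of the required size, and conservative when it is less than half. All three results follow from expansions of the conditional rejection probability that hold uniformly in the second-stage size.
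\end{abstract}

\section{Introduction}

The sample size of a randomized trial depends on an outcome variance that is seldom known at the planning stage. An internal pilot allows this variance to be estimated from the first patients, who then remain in the final analysis \citep{wittes1990}. To protect the integrity of the trial, the estimate is usually computed without the treatment labels \citep{gould1992}. The final comparison is typically an unadjusted two-sample $t$-test.

For unblinded adaptation, the largest possible damage is well understood. \citet{proschan1995} showed that a free choice of the second-stage size can raise the level of a one-sided $z$-test from $\alpha$ to $\alpha+\exp(-z_\alpha^2/2)/4$. The blinded case is less settled. \citet{kieser2003} computed the level of the usual plug-in rule numerically and found no inflation of practical importance. \citet{glimm2013} and \citet{proschan2014} showed that the nominal level can nevertheless be exceeded, and \citet{lu2016} derived the exact distribution of the test statistic for numerical evaluation. Permutation tests remain valid after blinded adaptation, and their closeness to $t$-tests gives asymptotic validity of the latter \citep{posch2012,proschan2014}. \citet{zebrowska2016} studied a different source of inflation, in which a secondary endpoint partly reveals the labels.

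These results leave open the blinded counterpart of the Proschan--Hunsberger problem: how far can the level of the $t$-test be moved by a rule that sees only the pooled primary outcomes? To our knowledge, neither the order of this quantity nor a rule attaining it has been identified. A Berry--Esseen bound for the permutation distribution gives only $O(n^{-1/2})$ for a pilot of size $n$.

In this paper, we find the order, the leading constant and asymptotically extremal rules. The order is $n^{-1}$ for unrestricted rules, $n^{-3/2}$ for rules that use only the blinded variance, and $n^{-2}$ for the plug-in rule. We split the total sum of squares into its within-stage and between-stage components and calculate how much each component lets a rule gain. The main difficulty is uniformity, since a rule may add two patients on one event and arbitrarily many on another.

Section \ref{sec:setting} describes the design and the test, and Section \ref{sec:problem} formulates the worst-case problem. Section \ref{sec:approach} gives the expansions and solves the problem. Section \ref{sec:case} treats the plug-in rule, and Section \ref{sec:discussion} discusses the scope of the results. Complete proofs appear in the Supplementary Material.

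\section{Setting, Notation and Testing}
\label{sec:setting}

\subsection{Setting and notation}

The first stage has an even number $n$ of patients. Patient $i$ has treatment label $A_i\in\{-1,1\}$ and outcome $Y_i$, and we write $\bY=(Y_1,\ldots,Y_n)$. A second stage of $m\in\{0,2,4,\ldots\}$ patients brings the total to $N=n+m$.

\begin{assumption}[Randomization and outcomes]
\label{as:model}
Independently in each stage, the labels are uniform over the assignments with equal arm sizes. Given the labels, the outcomes are independent with $Y_i\sim\mathcal N(\mu+\tau A_i/2,\sigma^2)$.
\end{assumption}

\begin{assumption}[Blinding]
\label{as:blind}
The second-stage size is a measurable function $M=M(\bY)$ with values in $\{0,2,4,\ldots\}$.
\end{assumption}

Assumption \ref{as:blind} imposes no smoothness, monotonicity or upper bound on the rule. All probabilities below are computed under $H_0:\tau=0$. Table \ref{tab:notation} collects the notation. Constants in $O(\cdot)$ terms, and generic constants $C$, depend only on $\alpha$ unless stated otherwise.

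\begin{table}[ht]
\centering
\caption{\textit{Main symbols}}
\label{tab:notation}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{p{6cm}p{8.6cm}}
\hline\hline
\textbf{Symbol} & \textbf{Meaning}\\
\hline
$\bar Y$, $s^2$ & sample mean and variance of $\bY$, ignoring labels\\
$Z=\sqrt n(\bar Y-\mu)/\sigma$ & standardized blinded mean\\
$\zeta=s^2/\sigma^2-1$ & relative error of the blinded variance\\
$u=(\bY-\bar Y\boldsymbol 1)/\|\bY-\bar Y\boldsymbol 1\|$ & direction of the centered outcomes\\
$\lambda=n/N$, $\bar\lambda=1-\lambda$ & fractions of patients in the two stages\\
$\phi$, $z_\alpha$ & standard normal density and upper $\alpha$-quantile\\
$\kappa=z_\alpha\phi(z_\alpha)$ & factor common to all leading terms\\
$U_d$ & first coordinate of a uniform unit vector in $\mathbb R^d$\\
\hline\hline
\end{tabular}
\end{table}

\subsection{The final test}

Fix $\alpha\in(0,1/2)$. The final analysis is the one-sided pooled-variance $t$-test of nominal level $\alpha$, with $N-2$ degrees of freedom. Let $X=N^{-1/2}\sum_{i=1}^NA_iY_i$, and let $\mathrm{SS}$ be the total sum of squares about the grand mean. The $t$-statistic is $\sqrt{N-2}\,X/\sqrt{\mathrm{SS}-X^2}$, so the test rejects when
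\begin{equation}
\sqrt N X/\sqrt{\mathrm{SS}}>x_N,
\label{eq:test}
\end{equation}
where $x_N$ is the upper $\alpha$-quantile of $\sqrt N\,U_{N-1}$. For each fixed $m$, the rejection probability is exactly $\alpha$.

\section{A Worst-Case Design Problem}
\label{sec:problem}

Let $\alpha(M)$ be the probability that \eqref{eq:test} rejects when the second-stage size is chosen by $M$. We seek its extreme values over three nested classes:
\begin{itemize}
\item $\mathcal M_{\rm all}$, the rules allowed by Assumption \ref{as:blind};
\item $\mathcal M_{\rm inv}$, the rules unchanged when a constant is added to all outcomes;
\item $\mathcal M_{\rm var}$, the rules that depend only on $s^2$.
\end{itemize}
Each class is closed under changes of location and scale, so the extreme values do not depend on $(\mu,\sigma)$.

For a fixed second-stage size $m$, let $\varepsilon_m(\cdot)$ be the conditional rejection probability given the listed statistics. Then
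\begin{equation}
\alpha(M)=\sum_m\E\{\varepsilon_m(\bY);M=m\}.
\label{eq:cond}
\end{equation}
The argument $\bY$ may be replaced by $(\zeta,u)$ for $M\in\mathcal M_{\rm inv}$, and by $\zeta$ for $M\in\mathcal M_{\rm var}$. As in \citet{proschan1995}, the worst case is found by maximizing the conditional error over $m$. We therefore need approximations to $\varepsilon_m$ whose remainders do not depend on $m$.

\section{Approach}
\label{sec:approach}

\subsection{Expansion of the conditional error}

The blinded data consist of three independent parts, $Z$, $\zeta$ and $u$. The first theorem measures the influence of each.

\begin{theorem}
\label{thm:cond}
Under Assumption \ref{as:model}, the following expansions hold as $n\to\infty$, uniformly over even $m\ge0$, real $Z$ and $|\zeta|\le1/2$:
\begin{align}
\varepsilon_m(Z,\zeta)&=\alpha+\frac{\kappa\lambda\bar\lambda}{2n}(1-Z^2)
+O\Big\{\frac{(1+Z^4)(|\zeta|+n^{-1/2})}{n}\Big\},
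\label{eq:mean}\\
\varepsilon_m(\zeta)&=\alpha+\frac{\kappa\lambda\bar\lambda}{2n}
\Big\{\zeta+\frac{(1-z_\alpha^2)\lambda}{2}\Big(\zeta^2-\frac2n\Big)\Big\}
+O\Big(\frac{|\zeta|^3+n^{-3/2}}{n}\Big).
\label{eq:var}
\end{align}
Moreover,
\begin{equation}
\E\sup_m|\varepsilon_m(\bY)-\varepsilon_m(Z,\zeta)|
+\E\sup_m|\varepsilon_m(\zeta,u)-\varepsilon_m(\zeta)|=O(n^{-3/2}).
\label{eq:shape}
\end{equation}
\end{theorem}

The proof is in Appendix \ref{app:cond}. The leading term in \eqref{eq:mean} comes from the between-stage sum of squares. This component enters the denominator of the test but not its numerator, and it tends to be small when the pilot mean is close to $\mu$.

The leading term in \eqref{eq:var} has another source. The pilot carries a fraction $n/N$ of the variance of the treatment contrast, but only a fraction $(n-1)/(N-1)$ of the degrees of freedom in $\mathrm{SS}$. A large pilot variance therefore raises the numerator slightly more than the denominator.

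\subsection{Worst-case type I error}

Optimizing these expansions over $m$ gives the main result.

\begin{theorem}
\label{thm:main}
Under Assumptions \ref{as:model} and \ref{as:blind},
\begin{align}
\sup_{M\in\mathcal M_{\rm all}}\alpha(M)&=\alpha+\frac{\kappa\,\phi(1)}{4n}+O(n^{-3/2}),
\label{eq:all}\\
\sup_{M\in\mathcal M_{\rm var}}\alpha(M)&=\alpha+\frac{\kappa}{8\sqrt\pi\,n^{3/2}}+O(n^{-2}).
\label{eq:varsup}
\end{align}
Up to the stated remainders, these values are attained by $M=n\,\mathbf 1(|Z|<1)$ and $M=n\,\mathbf 1(\zeta>0)$, respectively. The infima satisfy the same formulas with the sign of the second term reversed. Over $\mathcal M_{\rm inv}$, the largest value of $|\alpha(M)-\alpha|$ has exact order $n^{-3/2}$.
\end{theorem}

The proof is in Appendix \ref{app:main}. Both extremal rules either stop the trial or double it. They compare the blinded mean or variance with a planning value, and reach the bound when that value is correct. At $\alpha=0.025$, the coefficients in \eqref{eq:all} and \eqref{eq:varsup} are $0.0069$ and $0.0081$. The unblinded inflation of \citet{proschan1995} is $0.037$ and does not decrease with $n$.

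\begin{remark}
Reversing every label preserves the blinded data and changes the sign of $X$. Hence the two-sided test of nominal level $2\alpha$ rejects with probability exactly $2\alpha(M)$, and all our results apply to it.
\end{remark}

\section{Case Study: The Plug-in Rule}
\label{sec:case}

Suppose the trial aims at power $1-\beta$ against an effect $\tau_0$. With known variance, the usual formula requires $N_0=4(z_\alpha+z_\beta)^2\sigma^2/\tau_0^2$ patients. The plug-in rule $M_{\rm p}$ replaces $\sigma^2$ by $s^2$. Its total size is thus the smallest even integer that is at least $\max\{n,N_0(1+\zeta)\}$. Write $\lambda_0=n/N_0$.

\begin{theorem}
\label{thm:plug}
Under Assumption \ref{as:model}, if $\lambda_0\in(0,1)$ is held fixed as $n\to\infty$, then
\begin{equation}
\alpha(M_{\rm p})=\alpha+\frac{\kappa\lambda_0(2\lambda_0-1)}{n^2}+O(n^{-5/2}),
\label{eq:plug}
\end{equation}
where the remainder may depend on $\lambda_0$. Furthermore,
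\[
\sup_{\sigma>0}\alpha(M_{\rm p})=\alpha+\{1+o(1)\}\frac{\kappa}{n^2},
\qquad
\inf_{\sigma>0}\alpha(M_{\rm p})=\alpha-\{1+o(1)\}\frac{\kappa}{8n^2}.
\]
\end{theorem}

The proof is in Appendix \ref{app:plug}. In particular, the size of the standard procedure exceeds $\alpha$ for every sufficiently large pilot, so its inexactness is not confined to very small trials. The excess is of order $n^{-2}$ because the rule changes $\lambda$ by only $O(n^{-1/2})$ over the typical range of $s^2$.

\section{Discussion}
\label{sec:discussion}

We determined, to leading order, how much a blinded choice of sample size can change the level of the two-sample $t$-test. The results support the usual practice, and they cover unplanned rules as well as prespecified ones. They also show that the pooled mean, which plays no role in the standard calculation, is the feature of the blinded data that allows the most inflation.

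The results are asymptotic in the pilot size. The remainders in Theorem \ref{thm:main} are uniform over rules, but we have not made their constants explicit. The leading terms should therefore not be read as numerical guarantees for a small pilot.

We assumed normal outcomes, complete randomization within stages and a null effect of zero. With a non-inferiority margin, or with secondary endpoints affected by treatment, the pooled data carry information about the labels and our bounds do not apply. Covariate adjustment and permuted blocks are natural directions for further work.

\appendix
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}
\newpage
\begin{center}{\large\bf SUPPLEMENTARY MATERIAL}\end{center}

\section{Theory}

Throughout, we take $\mu=0$ and $\sigma=1$, and $n$ is sufficiently large. We use the following standard facts about $\rho\sim\chi^2_d/d$.
\begin{itemize}
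\item $\E\rho=1$, $\mathrm{Var}(\rho)=2/d$, and $\E|\rho-1|^k\le C_kd^{-k/2}$ for each fixed $k$.
\item $\E e^{\rho/4}\le\sqrt2$, and $\PP(|\rho-1|>c)$ is exponentially small in $d$ for fixed $c>0$.
\item Each negative moment of $\rho$ is bounded for large $d$.
\end{itemize}
They apply in particular to $1+\zeta$, with $d=n-1$.

\subsection{Two lemmas}

The characteristic function of $U_d$ is
\[
j_d(x)=\sum_{k\ge0}\frac{(-x^2/4)^k}{k!\,(d/2)_k},
\]
where $(a)_k$ is the rising factorial. Comparing coefficients gives, for every $d\ge1$,
\begin{equation}
j_d'(x)=-\frac xd\,j_{d+2}(x),\qquad
j_d(x)=j_{d+2}(x)-\frac{x^2}{d(d+2)}\,j_{d+4}(x).
\label{eq:bessel}
\end{equation}
The first lemma is a normal approximation that allows one of two dimensions to be small.

\begin{lemma}
\label{lem:normal}
There are absolute constants $\eta_0>0$ and $C$ with the following property. Let $T=\sqrt{a_1d_1}\,U_{d_1}+\sqrt{a_2d_2}\,U_{d_2}$ have independent summands, where $a_1,a_2\ge0$. Suppose that, for some $\eta\le\eta_0$,
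\[
a_1/d_1+a_2/d_2\le\eta,\qquad |a_1+a_2-1|\le\eta.
\]
Then
\begin{equation}
\int|t|^r\,|\E e^{itT}-e^{-t^2/2}|\,dt\le C\eta,\qquad r=-1,0,1,2,3.
\label{eq:fourier}
\end{equation}
Consequently, the distribution function of $T$, its density, and the first three derivatives of its density are uniformly within $C\eta$ of their standard normal counterparts.
\end{lemma}

\begin{proof}
We may assume $1/3\le a_1\le2$ and $a_2\le2$. Then $d_1\ge1/(3\eta)$ is large.

The density of $\sqrt d\,U_d$ is $c_d(1-x^2/d)_+^{(d-3)/2}$, with $c_d$ bounded. For large $d$, this density and its first eight derivatives are continuous and bounded by $C(1+x^8)e^{-x^2/4}$. Plancherel's identity and the Cauchy--Schwarz inequality then give, for large $d$,
\begin{equation}
\int|t|^k\,|j_d(t\sqrt d)|\,dt\le C,\qquad 0\le k\le7.
\label{eq:decay}
\end{equation}

Put $f_i(t)=j_{d_i}(t\sqrt{a_id_i})$ and $e_i(t)=e^{-a_it^2/2}$. The polar decomposition of a normal vector gives
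\[
e_i(t)=\E\, j_{d_i}(t\sqrt{a_id_i\rho}),\qquad \rho\sim\chi^2_{d_i}/d_i.
\]
Expand the integrand about $\rho=1$. The linear term has mean zero, so the first identity in \eqref{eq:bessel} yields
\begin{equation}
|f_i(t)-e_i(t)|\le\frac{a_i^2t^4}{4}\,
\E\int_{\min(1,\rho)}^{\max(1,\rho)}|\rho-y|\,\big|j_{d_i+4}(t\sqrt{a_id_iy})\big|\,dy.
\label{eq:taylor}
\end{equation}

For $i=2$, the bound $|j_d|\le1$ gives $|f_2-e_2|\le a_2^2t^4/(4d_2)\le\eta t^4$. By \eqref{eq:decay}, $\int|t|^r|f_1|\,|f_2-e_2|\,dt\le C\eta$. For $i=1$, integrate \eqref{eq:taylor} in $t$ and apply \eqref{eq:decay} after rescaling:
\[
\int|t|^r|f_1-e_1|\,dt\le C\,\E\{(\rho-1)^2(1+\rho^{-4})\}\le C/d_1\le C\eta.
\]
Finally,
\[
|f_1f_2-e^{-t^2/2}|\le|f_1|\,|f_2-e_2|+|f_1-e_1|+C\eta t^2e^{-t^2/4}.
\]
This proves \eqref{eq:fourier}. Fourier inversion gives the last assertion.
\end{proof}

Let $v=(A_1,\ldots,A_n)/\sqrt n$. Both $u$ and $v$ are unit vectors in the $(n-1)$-dimensional space orthogonal to $\boldsymbol 1$. They are independent, and $u$ is uniform. Define
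\[
F_u(x)=\PP(\langle v,u\rangle\le x\mid u),\qquad F(x)=\PP(U_{n-1}\le x).
\]
For sums of independent variables, typical coefficients are known to improve the Berry--Esseen rate \citep{klartag2012}. The second lemma is a result of this kind for balanced labels. Its proof uses the Gegenbauer moments familiar from the theory of spherical designs \citep{delsarte1977}.

\begin{lemma}
\label{lem:shape}
$\E\sup_x|F_u(x)-F(x)|\le Cn^{-3/2}$.
\end{lemma}

\begin{proof}
Put $d=n-1$. Let $G_k$ be the orthogonal polynomial of degree $k$ for $F$, normalized by $G_k(1)=1$, and let $b_k>0$ make $b_kG_k$ orthonormal. We use two classical identities \citep{muller1966}. For fixed unit vectors $v,v'$ and $|t|\le1$,
\begin{align}
b_kb_l\,\E\{G_k(\langle v,u\rangle)G_l(\langle v',u\rangle)\}&=\mathbf 1(k=l)\,G_k(\langle v,v'\rangle),
\label{eq:addition}\\
G_k(t)&=\E\big(t+i\sqrt{1-t^2}\,U_{d-1}\big)^k.
\label{eq:laplace}
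\end{align}

Let $L_k(u)=b_k\E\{G_k(\langle v,u\rangle)\mid u\}$. Let $\omega=\langle v,v'\rangle$, where $v'$ is now an independent copy of the random vector $v$. By \eqref{eq:addition}, the $L_k$ are orthogonal and
\[
\gamma_k:=\E L_k^2=\E G_k(\omega).
\]
The variable $n(1+\omega)/4$ is hypergeometric. Its moments, and the inequality of \citet{hoeffding1963} for sampling without replacement, give
\[
\E\omega^2=\frac1{n-1},\qquad
\E\omega^4=\frac{3n-8}{n(n-1)(n-3)},\qquad
\PP(|\omega|>t)\le2e^{-nt^2/4}.
\]
By symmetry, $\gamma_k=0$ for odd $k$. Also
\[
G_2(t)=\frac{dt^2-1}{d-1},\qquad
G_4(t)=\frac{(d+2)(d+4)t^4-6(d+2)t^2+3}{d^2-1},
\]
so $\gamma_2=0$ and $\gamma_4=O(n^{-3})$. The base of the power in \eqref{eq:laplace} has modulus at most one. Hence, for $k\ge2l$,
\[
\gamma_k\le\E(\omega^2+U_{d-1}^2)^l\le C_ln^{-l}.
\]
It follows that $\gamma_k\le Cn^{-3}$ for every $k\ge1$, and $\gamma_k\le Cn^{-6}$ for every $k\ge12$.

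Expand $\mathbf 1(t\le x)=\sum_kc_k(x)b_kG_k(t)$ in $L^2(F)$. Then $c_0(x)=F(x)$ and $\sum_kc_k(x)^2\le1$. Conditional expectation is an $L^2$ contraction, so for each $x$,
\[
F_u(x)-F(x)=\sum_{k=1}^{11}c_k(x)L_k(u)+r_x(u),\qquad \E r_x^2\le Cn^{-6}.
\]
Take the grid of points $x$ with $F(x)=j/n^2$, $1\le j<n^2$. On this grid,
\[
\E\max_x|r_x|\le(n^2\cdot Cn^{-6})^{1/2}=O(n^{-2}).
\]
The finite sum is bounded for all $x$ by $\sum_{k=1}^{11}|L_k|$, whose mean is $O(n^{-3/2})$. By monotonicity of $F_u$ and $F$, passing from the grid to all $x$ costs at most $n^{-2}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:cond}}
\label{app:cond}

\begin{proof}
\underline{Part 1: Decomposition of the sum of squares.}

Let $Q=(n-1)(1+\zeta)$ be the first-stage sum of squares. For $m\ge2$, let $Z'$, $Q'$, $u'$ and $v'$ be the second-stage analogues of $Z$, $Q$, $u$ and $v$. All eight variables are independent. With $V=\sqrt{\bar\lambda}\,Z-\sqrt\lambda\,Z'$,
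\begin{equation}
\mathrm{SS}=Q+Q'+V^2,\qquad
\sqrt N X=\sqrt{nQ}\,\langle v,u\rangle+\sqrt{mQ'}\,\langle v',u'\rangle.
\label{eq:decomp}
\end{equation}

Given all variables other than $(u,v)$, the test rejects exactly when $\langle v,u\rangle$ exceeds a threshold. The same is true for $m=0$. This inner product has distribution function $F$, and $F_u$ given $u$. Each difference in \eqref{eq:shape} is therefore at most $\sup_x|F_u(x)-F(x)|$, for every $m$. Lemma \ref{lem:shape} proves \eqref{eq:shape}.

For $m=0$ we have $\varepsilon_0(Z,\zeta)=\varepsilon_0(\zeta)=\alpha$, which agrees with \eqref{eq:mean} and \eqref{eq:var}. From now on let $m\ge2$. For $d\in\{m-1,m\}$, define
\[
\psi(w,x)=\PP\big\{\sqrt{nw}\,U_{n-1}+\sqrt{m(1-w)}\,U_d>x\big\},
\]
with independent summands. Taking $d=m-1$ and $R=Q'$ in \eqref{eq:decomp} gives
\begin{equation}
\varepsilon_m(Z,\zeta)=\E\Big\{\psi\Big(\frac Q{Q+R},\ x_N\sqrt{1+\frac{V^2}{Q+R}}\Big)\Bigm|Z,Q\Big\}.
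\label{eq:repA}
\end{equation}
If we do not condition on $Z$, then $(\sqrt{Q'}u',V)$ is a standard normal vector in an $m$-dimensional space, independent of $(Q,u,v,v')$. Taking $d=m$ and $R=Q'+V^2$ gives
\begin{equation}
\varepsilon_m(\zeta)=\E\Big\{\psi\Big(\frac Q{Q+R},\ x_N\Big)\Bigm|Q\Big\}.
\label{eq:repB}
\end{equation}

In both cases $R\sim\chi^2_d$ is independent of $Q$. Put $\rho=R/d$ and $\mathcal G=\{\rho\le\sqrt n\}$. Then $\PP(\mathcal G^c)\le\sqrt2e^{-\sqrt n/4}$ for every $m$. Lemma \ref{lem:normal}, with $a_2=0$, also shows that $x_N=z_\alpha+O(1/n)$.

\medskip
\noindent\underline{Part 2: An exact derivative.}

Let
\[
J_{kl}(t)=j_{n-1+k}(t\sqrt{nw})\,j_{d+l}\big(t\sqrt{m(1-w)}\big),\qquad k,l\in\{0,2,4\}.
\]
Thus $\psi(w,\cdot)$ is the upper tail of the law with characteristic function $J_{00}$. The two identities in \eqref{eq:bessel} give, in turn,
\begin{align}
\partial_wJ_{00}
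&=-\frac{t^2}{2}\Big(\frac n{n-1}J_{20}-\frac mdJ_{02}\Big)\nonumber\\
&=-\frac{t^2}{2}\Big(\frac n{n-1}-\frac md\Big)J_{22}
-\frac{t^4nm}{2(n-1)d}\Big(\frac{w}{n+1}J_{42}-\frac{1-w}{d+2}J_{24}\Big).
\label{eq:dJ}
\end{align}

Fix $R$ in $\mathcal G$. Let $q=(n-1)(1+\xi)$ with $|\xi|\le1/2$, and put $S=q+R$ and $w=q/S$. Then $S\ge(n-1)/2$ and $(1-w)/d=\rho/S$. The two summands represented by $J_{kl}$ have variances
\[
a_1=\frac{nw}{n-1+k}=w+O(1/n),\qquad
a_2=\frac{m(1-w)}{d+l}=1-w+O(\rho/n).
\]
Lemma \ref{lem:normal} therefore applies to every $J_{kl}$, with $\eta=C(1+\rho)/n=O(n^{-1/2})$. Let $g_{kl}$ be the corresponding density.

By \eqref{eq:fourier}, the integral of $|t|^{-1}|\partial_wJ_{00}|$ is bounded uniformly over this range of $q$. Fubini's theorem thus allows us to invert \eqref{eq:dJ}. Write $\Psi(q)=\psi(q/S,x_N)$. Since $\partial w/\partial q=R/S^2$,
\begin{align}
\Psi'(q)=\frac{R}{2S^2}\Big[&-\Big(\frac n{n-1}-\frac md\Big)g_{22}'(x_N)\nonumber\\
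&+\frac{nm}{(n-1)dS}\Big\{\frac q{n+1}g_{42}'''(x_N)-\frac R{d+2}g_{24}'''(x_N)\Big\}\Big].
\label{eq:dPsi}
\end{align}
The density derivatives are bounded, $R/S^2\le1/S$, and $R/(dS^2)=\rho/S^2$. For either choice of $d$, it follows that
\begin{equation}
|\Psi'(q)|\le C(1+\rho)/n^2.
\label{eq:crude}
\end{equation}

\medskip
\noindent\underline{Part 3: Proof of \eqref{eq:mean}.}

Take $d=m-1$ and $q=Q$, with $|\zeta|\le1/2$. On $\mathcal G$, the derivative $g_{00}'$ is bounded and $x_Ng_{00}(x_N)=\kappa+O\{(1+\rho)/n\}$. Taylor expansion in the second argument of $\psi$ shows that the integrand of \eqref{eq:repA} is
\[
\Psi(Q)-\frac{\kappa V^2}{2S}+O\Big\{\frac{(1+\rho)(1+V^4)}{n^2}\Big\}.
\]
By \eqref{eq:crude},
\[
\E\{\Psi(Q)\mathbf 1_{\mathcal G}\mid Q\}=c_{n,m}+O(|\zeta|/n),
\]
where $c_{n,m}=\E\{\Psi(n-1)\mathbf 1_{\mathcal G}\}$ is nonrandom.

Here $R$ is independent of $(V,Z,Q)$. We have $\E(V^2\mid Z)=\bar\lambda Z^2+\lambda$ and $\E(V^4\mid Z)\le C(1+Z^4)$. In addition,
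\[
\E\Big(\Big|\frac1S-\frac1N\Big|\Bigm|Q\Big)
\le\frac{C(n|\zeta|+\sqrt N)}{nN}
\le\frac{C(|\zeta|+n^{-1/2})}{n}.
\]
The contribution of $\mathcal G^c$ is smaller than the remainder in \eqref{eq:mean}. Therefore
\[
\varepsilon_m(Z,\zeta)=c_{n,m}-\frac{\kappa(\bar\lambda Z^2+\lambda)}{2N}
+O\Big\{\frac{(1+Z^4)(|\zeta|+n^{-1/2})}{n}\Big\}.
\]
The test with fixed $m$ has exact level $\alpha$, and $\PP(|\zeta|>1/2)$ is exponentially small. Taking expectations gives $c_{n,m}=\alpha+\kappa/(2N)+O(n^{-3/2})$. As $1/N=\lambda/n$, this proves \eqref{eq:mean}.

\medskip
\noindent\underline{Part 4: Proof of \eqref{eq:var}.}

Take $d=m$ and put $h=\lambda(1+\xi)+\bar\lambda\rho$. In \eqref{eq:dPsi}, replace the density derivatives by
\[
-\phi'(z_\alpha)=\kappa,\qquad \phi'''(z_\alpha)=(3-z_\alpha^2)\kappa,
\]
each with error $O\{(1+\rho)/n\}$. Also substitute
\[
S=Nh\{1+O(1/n)\},\qquad
\frac q{n+1}=1+\xi+O(1/n),\qquad
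\frac R{m+2}=\rho+O(\rho/m).
\]
The last error is multiplied by $O(R/S^3)$. It therefore contributes $O(\rho^2/n^3)$ even when $m$ is small. On $\mathcal G$ we obtain
\begin{equation}
\Psi'(q)=\frac{\kappa\lambda\bar\lambda}{2n^2}H(\xi,\rho)+O\Big\{\frac{(1+\rho)^2}{n^3}\Big\},
\label{eq:H}
\end{equation}
where
\[
H(\xi,\rho)=\frac{\rho}{h^2}+(3-z_\alpha^2)\frac{\lambda\rho(1+\xi-\rho)}{h^3}.
\]

We have $H(0,1)=1$ and $\partial_\xi H(0,1)=(1-z_\alpha^2)\lambda$. The remainder after the linear terms of the Taylor expansion about $(0,1)$ is at most
\[
C\{\xi^2+(\rho-1)^2\}(1+\rho)^2\max(1,h^{-5}).
\]
Each fixed negative moment of $h$ is bounded uniformly in $m$ and $\xi$. Indeed, $h\ge1/4$ if $m\le n$, and $h\ge\rho/2$ if $m>n$. H\"older's inequality and $\E\rho=1$ now give
\[
\E H(\xi,\rho)=1+(1-z_\alpha^2)\lambda\xi+O(\xi^2+1/m).
\]
Restricting this expectation to $\mathcal G$ changes it by less than any power of $1/n$. Since $\bar\lambda/m=1/N\le1/n$, equation \eqref{eq:H} yields
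\[
\E\{\Psi'(q)\mathbf 1_{\mathcal G}\}
=\frac{\kappa\lambda\bar\lambda}{2n^2}\{1+(1-z_\alpha^2)\lambda\xi\}
+O\Big(\frac{\xi^2+1/n}{n^2}\Big).
\]

Integrate from $q=n-1$ to $q=Q$. Using \eqref{eq:repB} and $|\zeta|/n\le|\zeta|^3+n^{-3/2}$, we find
\[
\varepsilon_m(\zeta)=c'_{n,m}+\frac{\kappa\lambda\bar\lambda}{2n}
\Big\{\zeta+\frac{(1-z_\alpha^2)\lambda}{2}\zeta^2\Big\}
+O\Big(\frac{|\zeta|^3+n^{-3/2}}n\Big)
\]
for a nonrandom $c'_{n,m}$. The identities $\E\varepsilon_m(\zeta)=\alpha$, $\E\zeta=0$ and $\E\zeta^2=2/(n-1)$ determine this constant up to $O(n^{-5/2})$. Substituting its value gives \eqref{eq:var}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
\label{app:main}

\begin{proof}
For a rule $M$, the fraction $\lambda=n/(n+M)$ is random. It always satisfies $0\le\lambda\bar\lambda\le1/4$, with equality on the left at $M=0$ and on the right at $M=n$. The event $|\zeta|>1/2$ contributes an exponentially small amount to \eqref{eq:cond}.

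\medskip
\noindent\underline{Part 1: Unrestricted rules.}

By \eqref{eq:cond}, \eqref{eq:mean} and \eqref{eq:shape}, uniformly over $\mathcal M_{\rm all}$,
\[
\alpha(M)=\alpha+\frac{\kappa}{2n}\E\{\lambda\bar\lambda(1-Z^2)\}+O(n^{-3/2}).
\]
The positive and negative parts of $1-Z^2$ have the same mean, namely $\int_{-1}^1(1-x^2)\phi(x)\,dx=2\phi(1)$. The expectation above therefore lies in $[-\phi(1)/2,\phi(1)/2]$. Its upper endpoint is attained by $M=n\mathbf 1(|Z|<1)$, and its lower endpoint by $M=n\mathbf 1(|Z|>1)$.

\medskip
\noindent\underline{Part 2: Variance-based rules.}

By \eqref{eq:var}, uniformly over $\mathcal M_{\rm var}$,
\[
\alpha(M)=\alpha+\frac{\kappa}{2n}\E(\lambda\bar\lambda\zeta)+O(n^{-2}).
\]
The $\chi^2_d$ density $f_d$ satisfies $\{2xf_d(x)\}'=(d-x)f_d(x)$. Together with Stirling's formula, this gives
\[
\E\zeta^+=\E\zeta^-=2f_{n-1}(n-1)=(\pi n)^{-1/2}+O(n^{-3/2}).
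\]
The extreme values of $\E(\lambda\bar\lambda\zeta)$ are $\pm\E\zeta^+/4$, attained by $M=n\mathbf 1(\pm\zeta>0)$. This proves \eqref{eq:varsup} and the formula for the infimum.

\medskip
\noindent\underline{Part 3: Location-invariant rules.}

These rules are functions of $(\zeta,u)$. Equations \eqref{eq:var} and \eqref{eq:shape} give $|\alpha(M)-\alpha|\le Cn^{-3/2}$. The order is attained because $\mathcal M_{\rm var}\subset\mathcal M_{\rm inv}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:plug}}
\label{app:plug}

\begin{proof}
Let $\Lambda(\zeta)=\min\{1,\lambda_0/(1+\zeta)\}$ and $B=\Lambda(1-\Lambda)$. Rounding changes the total size by less than two, so $|\lambda-\Lambda(\zeta)|\le2/n$. On $[-1/2,1/2]$, the function $\Lambda$ is $2$-Lipschitz for every $\lambda_0>0$.

Insert \eqref{eq:var} into \eqref{eq:cond}. Replacing $\lambda$ by $\Lambda(\zeta)$ costs $O(n^{-5/2})$. Replacing the coefficient of $\zeta^2-2/n$ by its value at $\zeta=0$ costs the same. Since $\E(\zeta^2-2/n)=O(n^{-2})$ and $\E\zeta=0$, we obtain, uniformly in $\lambda_0>0$,
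\begin{equation}
\alpha(M_{\rm p})=\alpha+\frac{\kappa}{2n}\,
\E\big[\zeta\{B(\zeta)-B(0)\};|\zeta|\le1/2\big]+O(n^{-5/2}).
\label{eq:B}
\end{equation}

The function $B$ is absolutely continuous. Almost everywhere,
\[
B'(\zeta)=\frac{\Lambda(\zeta)\{2\Lambda(\zeta)-1\}}{1+\zeta}\,\mathbf 1\{\Lambda(\zeta)<1\}.
\]
For fixed $\lambda_0<1$, it is smooth near zero with $B'(0)=\lambda_0(2\lambda_0-1)$. The expectation in \eqref{eq:B} is then $2B'(0)/n+O(n^{-3/2})$, which proves \eqref{eq:plug}.

For arbitrary $\lambda_0$, we have $-1/8\le(1+\zeta)B'(\zeta)\le1$. The expectation in \eqref{eq:B} thus lies between $-1/(4n)$ and $2/n$, up to a uniform $O(n^{-3/2})$ error. Hence
\[
-\frac{\kappa}{8n^2}-Cn^{-5/2}\le\alpha(M_{\rm p})-\alpha\le\frac{\kappa}{n^2}+Cn^{-5/2}.
\]
As $\sigma$ varies, $\lambda_0$ takes every positive value. By \eqref{eq:plug}, the lower bound is asymptotically attained at $\lambda_0=1/4$. The upper bound is approached by letting first $n\to\infty$ and then $\lambda_0\uparrow1$.
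\end{proof}

\end{document}
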